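\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\CS}{\textsc{Closest String}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A simple dynamic data structure for Closest String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic variant of \CS{}, a collection of words over an alphabet $\Sigma$ undergoes substitutions of single symbols, and a query asks whether some word is within Hamming distance $d$ of all of them. Olkowski et al.~[STACS'23] designed a randomized data structure for this problem with amortized update time $2^{\Oh(d)}$ and query time $\min(d^{\Oh(d)},|\Sigma|^{\Oh(d)})$.

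We give a short proof of their theorem, and the update time becomes worst-case. The data structure rests on one operation: color the coordinates of a vector at random and add up the entries of each color. Applied in one way, it selects $2^{\Oh(d)}$ of the words. Applied in another, it shortens them to length $2^{\Oh(d)}$. A query passes the resulting instance to an unmodified static algorithm.
\end{abstract}

\section{Introduction}

Parameterized dynamic data structures keep track of the answer to a hard problem while the input changes, ideally spending on each change an amount of time that depends only on the parameter. Such data structures are known for many graph problems, see e.g.~\cite{AMW20,IO14}. Olkowski, Pilipczuk, Rychlicki, W\k{e}grzycki, and Zych-Pawlewicz~\cite{OPRWZ23} brought this point of view to string problems. Their main result concerns the following one.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
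\CS{}\\
\textbf{Input:} Words $s_1,\ldots,s_n\in\Sigma^L$ and an integer $d\ge 0$\\
\textbf{Task:} Determine if these words have a \emph{center}, that is, a word of $\Sigma^L$ within Hamming distance $d$ of each of them.
\end{minipage}}
\medskip

In the static setting, the problem is solved in time $d^{\Oh(d)}\cdot(nL)^{\Oh(1)}$ by an algorithm of Gramm, Niedermeier, and Rossmanith~\cite{GNR03}, and in time $|\Sigma|^{\Oh(d)}\cdot(nL)^{\Oh(1)}$ by an algorithm of Ma and Sun~\cite{MS09}. Lokshtanov, Marx, and Saurabh~\cite{LMS18} showed that neither exponent can be lowered to $o(d)$ unless the Exponential Time Hypothesis fails. For binary words, Fischer and Habib~\cite{FH26} recently obtained randomized time $4^d\cdot(nL)^{\Oh(1)}$.

In the \emph{dynamic variant}, the values $n$, $L$, $d$ and the alphabet $\Sigma$ never change, and there are three operations:
\begin{itemize}[nosep]
\item \emph{Initialize}: receive the words $s_1,\ldots,s_n$.
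\item \emph{Update}: overwrite one symbol of one word.
\item \emph{Query}: report whether the current words have a center.
\end{itemize}
\medskip
The main theorem of Olkowski et al.~\cite[Theorem~1.1 of the arXiv version]{OPRWZ23} provides initialization time $2^{\Oh(d)}\cdot nL|\Sigma|^{1+o(1)}$, amortized update time $2^{\Oh(d)}$, and worst-case query time $\min(d^{\Oh(d)},|\Sigma|^{\Oh(d)})$, with false positives of probability $2^{-\Omega(d)}$ as the only errors. We give a simpler proof of it, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
There is a randomized data structure for the dynamic variant of \CS{} that is initialized in time $2^{\Oh(d)}\cdot(n+|\Sigma|)L$, performs an update in worst-case time $2^{\Oh(d)}$, and answers a query in worst-case time $\min(d^{\Oh(d)},|\Sigma|^{\Oh(d)})$. On a yes-instance the answer is always correct. On a no-instance it is wrong with probability at most $2^{-d}$.
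\end{theorem}

The proof in~\cite{OPRWZ23} simulates the static algorithms step by step on the whole input. It maintains an approximate center by a lazy majority vote, with an amortized analysis. For every word it keeps the list of mismatches with the approximate center and the set of their random colors. On top of this it builds a test for distant pairs of words and an interface for editing a candidate solution, and then it adapts each of the two static algorithms to that interface.

Our proof needs no approximate center, mismatch lists, or candidate solution. We store hash values of each word that depend on that word alone, so an update never affects the hashes of the other words. The words are kept in buckets according to $\Oh(d)$-bit hashes, and a query takes one word from every bucket. It then reads a second hash of each chosen word, which is itself a word of length $2^{\Oh(d)}$ over $\Sigma$. These second hashes form an ordinary instance of \CS{}, and any static algorithm can finish the job.

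Several ingredients come from earlier work. From~\cite{OPRWZ23} we keep the use of color-coding~\cite{AYZ95} and the idea of grouping words by $\Oh(d)$-bit labels, so that any member of a group can witness a large distance. Taking parities of random color classes is a known way to sketch Hamming distance. It appears in the protocol of Huang et al.~\cite{HSZZ06}, and our first hash is the \emph{odd sketch} of Mitzenmacher, Pagh, and Pham~\cite{MPP14}. Answering queries by solving a dynamically maintained kernel is a general method of Iwata and Oka~\cite{IO14} and of Alman, Mnich, and Vassilevska Williams~\cite{AMW20}. Our analysis borrows two observations of Gramm et al.~\cite{GNR03}: their branching step, and the fact that only the positions where the words disagree matter. Finally, Alon, Jin, and Sudakov~\cite{AJS24} proved that every no-instance contains at most $2^{d+1}$ words that already have no center, and that this is tight. We do not use their theorem, since we have to find a small set of this kind without reading the input.

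\subparagraph*{Organization}
Section~\ref{sec:prelim} fixes the notation and the model, and Section~\ref{sec:cs} proves Theorem~\ref{thm:main}. The only results we import are the two static algorithms. For completeness, Appendix~\ref{app:static} proves these as well.

\section{Preliminaries}\label{sec:prelim}

Let $[n]\coloneqq\{1,\ldots,n\}$. The entry of a word or vector $u$ at position $i$ is $u[i]$, and $\dist(u,v)$ is the number of positions where $u$ and $v$ differ. Centers of all sets of words are taken with respect to the same radius $d$. We assume $|\Sigma|\ge 2$ and identify $\Sigma$ with the additive group $\Z_{|\Sigma|}$. For $d\le 1$, the expression $d^{\Oh(d)}$ stands for a constant.

\begin{theorem}[\cite{GNR03,MS09}]\label{thm:static}
An instance of \CS{} with $n$ words of length $L$ can be solved deterministically in time $d^{\Oh(d)}\cdot(nL)^{\Oh(1)}$, and also in time $|\Sigma|^{\Oh(d)}\cdot(nL)^{\Oh(1)}$.
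\end{theorem}

\subparagraph*{Computation Model}
We use a word-RAM in which a symbol or an array index fits in a machine word, and a uniformly random integer from a given range can be drawn in constant time. As in the analysis of~\cite{OPRWZ23}, random choices are made only at initialization, and the sequence of operations does not depend on them.

\section{Closest String}\label{sec:cs}

Write $\Ss=\{s_1,\ldots,s_n\}$ for the current words, and put
\[
\ell\coloneqq 2d+1,\qquad T\coloneqq 4^{\ell},\qquad M\coloneqq 2^{19\ell}.
\]
We make no attempt to optimize the constants. Theorem~\ref{thm:main} is a consequence of the following lemma.

\begin{lemma}[Dynamic kernel]\label{lem:kernel}
There is a randomized data structure that maintains $\Ss$ with initialization time $2^{\Oh(d)}\cdot(n+|\Sigma|)L$ and worst-case update time $2^{\Oh(d)}$, and on request outputs, in worst-case time $2^{\Oh(d)}$, a set $\Kk\subseteq\Sigma^M$ of $2^{\Oh(d)}$ words. If $\Ss$ has a center, then so does $\Kk$. Otherwise, $\Kk$ has a center with probability at most $2^{-d}$.
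\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:kernel}]
To answer a query, request $\Kk$ and run on it the algorithm of Theorem~\ref{thm:static} with the smaller time bound. Since $\Kk$ has total size $2^{\Oh(d)}$ and is over the same alphabet $\Sigma$, this takes time $\min(d^{\Oh(d)},|\Sigma|^{\Oh(d)})$.
\end{proof}

It remains to prove Lemma~\ref{lem:kernel}. Section~\ref{sec:fold} introduces the hashing operation. We use it to reduce the number of words in Section~\ref{sec:words} and their length in Section~\ref{sec:length}. Section~\ref{sec:ds} describes the data structure.

\subsection{Folding}\label{sec:fold}

\begin{definition}[Fold]
Let $A$ be an abelian group, $I$ a finite set, and $\pi\colon I\to[m]$ a coloring. The \emph{fold} of $u\in A^I$ is the vector $\fold_\pi(u)\in A^m$ with entries
\[
\fold_\pi(u)[j]\coloneqq\sum_{i\in I\,:\,\pi(i)=j}u[i].
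\]
\end{definition}

A change in one entry of $u$ affects only one entry of its fold. Hence for every coloring $\pi$,
\begin{equation}\label{eq:contract}
\dist(\fold_\pi(u),\fold_\pi(v))\le\dist(u,v).
\end{equation}
In the other direction, a random fold has a fair chance of keeping distant vectors apart.

\begin{lemma}\label{lem:fold}
Let $u,v\in A^I$ satisfy $\dist(u,v)\ge\ell$, let $m\ge 3\ell$, and let $\pi\colon I\to[m]$ be uniformly random. Then $\dist(\fold_\pi(u),\fold_\pi(v))\ge\ell$ with probability at least $(1-3\ell/m)^\ell$.
\end{lemma}

\begin{proof}
Let $w\coloneqq u-v$. By linearity, we need $\fold_\pi(w)$ to have at least $\ell$ nonzero entries. Choose a set $P$ of $\ell$ positions where $w$ is nonzero, and condition on the colors of all other positions. Let $Z$ be the set of colors $j$ such that the entries of $w$ outside $P$ with color $j$ have a nonzero sum.

If $|Z|\ge 2\ell$, then at least $\ell$ colors of $Z$ are not used on $P$, and $\fold_\pi(w)$ is nonzero at all of them. Otherwise, color the positions of $P$ one at a time. Each of them avoids $Z$ and the colors of its predecessors with probability at least $1-3\ell/m$. If all of them do, then $\fold_\pi(w)$ is nonzero at the $\ell$ colors used on $P$.
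\end{proof}

\subsection{Reducing the number of words}\label{sec:words}

For $u\in\Sigma^L$, let $\widehat u\in\Z_2^{[L]\times\Sigma}$ be the indicator vector of the set $\{(i,u[i]) : i\in[L]\}$. Note that $\dist(\widehat u,\widehat v)=2\,\dist(u,v)$. Draw independent, uniformly random colorings $\rho_1,\ldots,\rho_T\colon[L]\times\Sigma\to[6\ell]$, and define the $t$th \emph{signature} of $u$ as
\[
\sig_t(u)\coloneqq\fold_{\rho_t}(\widehat u)\in\{0,1\}^{6\ell}.
\]
Thus $\sig_t(u)$ records, for each color, the parity of the number of pairs $(i,u[i])$ of that color.

Let $\Rr_t\subseteq\Ss$ consist of one word for each value that $\sig_t$ takes on $\Ss$. These representatives may be chosen by any rule that uses no randomness other than $\rho_t$. Put
\[
\Ww\coloneqq\{s_1\}\cup\Rr_1\cup\cdots\cup\Rr_T,
\qquad\text{so that}\qquad |\Ww|\le 1+T\cdot 2^{6\ell}=1+2^{8\ell}.
\]

\begin{lemma}\label{lem:words}
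If $\Ss$ has no center, then $\Ww$ has a center with probability at most $2^{-d-1}$.
\end{lemma}

\begin{proof}
Let $p\coloneqq 2^{-\ell}$. We first show that for every fixed $q\in\Sigma^L$ and $t\in[T]$,
\begin{equation}\label{eq:far}
\Pr\bigl[\text{some } r\in\Rr_t \text{ has } \dist(r,q)>d\bigr]\ge p.
\end{equation}
As $q$ is not a center of $\Ss$, some $s\in\Ss$ has $\dist(s,q)>d$, and so $\dist(\widehat s,\widehat q)\ge\ell$. By Lemma~\ref{lem:fold} with $m=6\ell$, we have $\dist(\sig_t(s),\sig_t(q))\ge\ell$ with probability at least $p$. In that event, let $r\in\Rr_t$ be the word with the same signature as $s$. Then~\eqref{eq:contract} gives
\[
2\,\dist(r,q)\ge\dist(\sig_t(r),\sig_t(q))\ge 2d+1,
\]
which proves~\eqref{eq:far}.

We now use~\eqref{eq:far} to exclude all potential centers at once. Let $E(q,k,t)$ be the event that $\Rr_1\cup\cdots\cup\Rr_t$ has a center within distance $k$ of $q$. We claim that for all $q\in\Sigma^L$ and all integers $k\ge -1$ and $0\le t\le T$,
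\begin{equation}\label{eq:ind}
\Pr[E(q,k,t)]\le B(k,t),\qquad\text{where } B(k,t)\coloneqq(2d+2)^k\,(1-p/2)^t.
\end{equation}
For $k=-1$ the event is impossible, and for $k\ge 0$ we have $B(k,0)\ge 1$. We proceed by induction on $t$, so let $k\ge 0$ and $t\ge 1$. Condition on $\rho_t$. This fixes $\Rr_t$ and leaves the joint distribution of $\Rr_1,\ldots,\Rr_{t-1}$ unchanged. Since $E(q,k,t)$ implies $E(q,k,t-1)$, its conditional probability is always at most $B(k,t-1)$.

The bound halves if some $r\in\Rr_t$ has $\dist(r,q)>d$. Indeed, take $d+1$ positions where $r$ and $q$ differ, and let $q_j$ be the word obtained from $q$ by copying the symbol of $r$ at the $j$th of them. A center $c$ of any set containing $r$ agrees with $r$ on one of these positions, say the $j$th, and then $\dist(c,q_j)=\dist(c,q)-1$. So $E(q,k,t)$ implies one of the events $E(q_j,k-1,t-1)$, and its conditional probability is at most
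\[
(d+1)\,B(k-1,t-1)=B(k,t-1)/2.
\]
By~\eqref{eq:far}, the halving occurs with probability at least $p$. Therefore $\Pr[E(q,k,t)]\le(1-p/2)\,B(k,t-1)=B(k,t)$, and~\eqref{eq:ind} follows.

Finally, a center of $\Ww$ lies within distance $d$ of $s_1$, so it exists only if $E(s_1,d,T)$ holds. We have $2d+2\le 2^{d+1}$ and $pT/2=4^d\ge(d+1)^2$. Hence
\[
B(d,T)\le(2d+2)^d\,e^{-pT/2}\le 2^{d(d+1)-(d+1)^2}=2^{-d-1}.\qedhere
\]
\end{proof}

\subsection{Reducing the length of words}\label{sec:length}

The set $\Ww$ is small, but its words are too long to be read during a query. So we fold them, this time over the group $\Sigma$. Draw a uniformly random coloring $\pi\colon[L]\to[M]$, independently of $\rho_1,\ldots,\rho_T$, and put
\[
\Kk\coloneqq\{\fold_\pi(s) : s\in\Ww\}\subseteq\Sigma^M.
\]

\begin{lemma}\label{lem:length}
Fix $\rho_1,\ldots,\rho_T$. If $\Ww$ has no center, then $\Kk$ has a center with probability at most $2^{-d-1}$ over the choice of $\pi$.
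\end{lemma}

\begin{proof}
Suppose first that $\dist(s,s_1)\ge\ell$ for some $s\in\Ww$. By Lemma~\ref{lem:fold}, the folds of $s$ and $s_1$ are also at distance at least $\ell>2d$, except with probability at most $3\ell^2/M\le 2^{-\ell}\le 2^{-d-1}$. By the triangle inequality, two such words have no center.

Otherwise, every word of $\Ww$ is within distance $2d$ of $s_1$. Then the set $U$ of positions where some word of $\Ww$ differs from $s_1$ has size at most $2d\cdot 2^{8\ell}\le 2^{9\ell}$. So $\pi$ is injective on $U$, except with probability at most $|U|^2/M\le 2^{-\ell}\le 2^{-d-1}$. We show that if it is injective, then $\Kk$ has no center.

For $i\in U$, all other positions of color $\pi(i)$ lie outside $U$. Hence there is $a_i\in\Sigma$ such that
\[
\fold_\pi(s)[\pi(i)]=s[i]+a_i\qquad\text{for all } s\in\Ww.
\]
Suppose $z$ is a center of $\Kk$. Define $c[i]\coloneqq z[\pi(i)]-a_i$ for $i\in U$, and $c[i]\coloneqq s_1[i]$ for $i\notin U$. If $c$ differs from $s\in\Ww$ at position $i$, then $i\in U$ and $z$ differs from $\fold_\pi(s)$ at position $\pi(i)$. By injectivity, $\dist(c,s)\le\dist(z,\fold_\pi(s))\le d$. So $c$ is a center of $\Ww$, a contradiction.
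\end{proof}

\subsection{Maintaining the kernel}\label{sec:ds}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We store the colorings $\rho_1,\ldots,\rho_T$ and $\pi$ as arrays. For each $j\in[n]$ we store the word $s_j$, its $T$ signatures, and $\fold_\pi(s_j)$. For each $t\in[T]$ we keep a table of $2^{6\ell}$ doubly-linked lists, called \emph{buckets} and indexed by $\{0,1\}^{6\ell}$. The index $j$ is placed in the bucket $\sig_t(s_j)$, and we remember a pointer to its entry. The operations are as follows.
\begin{itemize}
\item \emph{Initialization.} Draw the colorings in time $\Oh(TL|\Sigma|)$, create the tables in time $\Oh(T2^{6\ell})$, and process each word in time $\Oh(TL+M)$. The total is $2^{\Oh(d)}\cdot(n+|\Sigma|)L$.
\item \emph{Update of $s_j[i]$ from $a$ to $b$.} Overwrite the symbol, and add $b-a$ to entry $\pi(i)$ of $\fold_\pi(s_j)$. For each $t\in[T]$, flip bit $\rho_t(i,a)$ and then bit $\rho_t(i,b)$ of $\sig_t(s_j)$, and move $j$ to the front of the bucket of the new signature. This takes worst-case time $\Oh(T)=\Oh(16^d)$.
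\item \emph{Request for $\Kk$.} Output the stored word $\fold_\pi(s_j)$ for $j=1$ and for the first index $j$ of every nonempty bucket in every table. This takes worst-case time $\Oh(T2^{6\ell}M)=2^{\Oh(d)}$.
\end{itemize}

Fix the sequence of operations up to some request. The state of the $t$th table is then determined by $\rho_t$ alone. So the words indexed by the first entries of its buckets are a valid choice of $\Rr_t$ in Section~\ref{sec:words}, and the output is the set $\Kk$ of Section~\ref{sec:length}.

If $c$ is a center of $\Ss$, then it is a center of $\Ww\subseteq\Ss$, and by~\eqref{eq:contract} the word $\fold_\pi(c)$ is a center of $\Kk$. If $\Ss$ has no center, then by Lemmas~\ref{lem:words} and~\ref{lem:length} the set $\Kk$ has one with probability at most $2^{-d-1}+2^{-d-1}=2^{-d}$.
\end{proof}

\appendix
\section{Omitted proofs}\label{app:static}

The arguments below are those of Gramm et al.~\cite{GNR03} and of Ma and Sun~\cite{MS09}, with cruder constants.

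\begin{proof}[Proof of Theorem~\ref{thm:static}]
Both algorithms are recursive. A call $(q,k)$ must accept if there is a center within distance $k$ of $q$, and it may accept only if a center exists. The initial call is $(s_1,d)$. If $q$ is a center, the call accepts. If not, and $k=0$, it rejects. In the remaining case, pick an input word $s$ with $\dist(s,q)>d$, and let $P$ be the set of positions where $s$ and $q$ differ. The call then accepts if and only if one of the following subcalls does. In both algorithms the recursion has depth at most $d$.

For the first bound, call $(q_j,k-1)$ for the $d+1$ words $q_j$ defined as in the proof of Lemma~\ref{lem:words}, with $s$ in place of $r$. The argument given there shows correctness, and the recursion tree has at most $(d+1)^d$ leaves.

For the second bound, reject if $|P|>2d$. This is safe by the triangle inequality, since $k\le d$. Otherwise, call $(q',\lfloor k/2\rfloor)$ for every $q'$ that differs from $q$ on at most $k$ positions, all of them in $P$. To see correctness, let $c$ be a center with $\dist(c,q)\le k$, and let $q'$ equal $c$ on $P$ and $q$ elsewhere. Each position of $P$ contributes at least $1$ to $\dist(c,q)+\dist(c,s)$, and each position where $c$ differs from $q'$ lies outside $P$ and contributes $2$. So $|P|+2\,\dist(c,q')\le k+d$, and $|P|>d$ yields $\dist(c,q')\le\lfloor k/2\rfloor$.

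The number of subcalls is at most $\binom{2d}{k}|\Sigma|^k\le(2e|\Sigma|d/k)^k$, and the last expression is increasing in $k$ on $(0,d]$. At depth $i$ we have $k\le d/2^i$, so the number of leaves is at most
\[
\prod_{i\ge 0}\bigl(2^{i+1}e|\Sigma|\bigr)^{d/2^i}=(4e|\Sigma|)^{2d}=|\Sigma|^{\Oh(d)}.\qedhere
\]
\end{proof}

\end{document}
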